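\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\newtheorem{remark}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{prob}[defin]{Problem}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}

\title[Canonical Forms and Adjoints of Semialgebraic Sets]{Canonical Forms and Adjoint Hypersurfaces of Semialgebraic Sets}
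\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 14C30, 14P10, 14J70, 52B11}

\begin{abstract}
We attach a logarithmic form to every oriented semialgebraic set, with no assumption on genus or singularities, and show that it is the canonical form of Arkani-Hamed, Bai and Lam whenever the latter is defined. This proves their pushforward conjecture for all morphisms of positive geometries and gives a necessary and sufficient criterion for being a positive geometry. We also extend the vanishing orders that Br\"user and Weigert found for adjoints of polytopes to all semialgebraic sets, and we decide for which positive geometries these orders determine the adjoint.
\end{abstract}
\maketitle

\section{Introduction}

Adjoint polynomials go back to Wachspress \cite{Wac75}, who used them to build finite elements with straight or curved sides. Warren \cite{War96} defined them for convex polytopes of any dimension. Kohn and Ranestad \cite{KR20} characterized the adjoint of a polytope with simple facet arrangement by interpolation, and Br\"user and Weigert \cite{BW25} removed the simplicity assumption by prescribing an order of vanishing along every flat. Their proof uses that the adjoint is the numerator of the canonical form of a positive geometry \cite{ABL17,Gae25}. For curved positive geometries, basic questions about this form have remained open.

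Let $X$ be an irreducible projective variety of dimension $n$ defined over $\R$, and let $P\subseteq X(\R)$ be an oriented semialgebraic set of dimension $n$. A \emph{facet} of $P$ is a prime divisor $F$ on the normalization of $X$ along which $P$ has a non-zero boundary $\partial_FP$. The \emph{faces} of $P$ are $X$ itself, the facets, the facets of the facets, and so on. A rational $n$-form on $X$ is \emph{holomorphic} if it has no pole along any prime divisor of the normalization. Details are given in Section~\ref{sec:prelim}.

\begin{defin}[\cite{ABL17,Lam24}]\label{def:pg}
For $n=0$, the pair $(X,P)$ is a \emph{positive geometry} if $P$ is a point with sign $\pm1$. Its \emph{canonical form} $\Omega(P)$ is this sign. For $n>0$, it is a positive geometry if every facet $(F,\partial_FP)$ is one and there is a unique rational $n$-form $\Omega(P)$, required to be non-zero, whose only poles on the normalization are simple poles along the facets with $\Res_F\Omega(P)=\Omega(\partial_FP)$.
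\end{defin}

A \emph{morphism} of positive geometries $(X,P)\to(X',P')$ is a rational map $\Phi\colon X\dashrightarrow X'$ that restricts to an orientation preserving diffeomorphism between the interiors of $P$ and $P'$. It may have any degree. The pushforward $\Phi_*\omega$ of a form is the sum of its values over all complex preimages.

\begin{prob}\label{prob}\leavevmode
\begin{enumerate}
\item Characterize the pairs $(X,P)$ that are positive geometries.
\item (Pushforward conjecture, \cite[Heuristic 4.1]{ABL17}) Show that every morphism satisfies $\Phi_*\Omega(P)=\Omega(P')$.
\item (Interpolation question, see \cite{Maz26}) Is the numerator of $\Omega(P)$ determined by its degree and by vanishing conditions?
\end{enumerate}
\end{prob}

The pushforward conjecture underlies the computation of canonical forms from parametrizations. It is known for the standard maps from toric varieties to polytopes \cite{ABL17} and in dimension one \cite{KPR25}. The closest work to ours is that of Brown and Dupont \cite{BD25}. They use mixed Hodge theory to construct canonical forms for \emph{genus zero pairs}, and they prove compatibility with residues and pushforwards within that class. However, Koefler, Pavlov and Sinn showed that positive geometries need not give genus zero pairs \cite{KPS26a}. These authors then found a sufficient criterion for (1) and applied it to the $m=2$ amplituhedron \cite{KPS26b}. It requires a smooth ambient variety, normal faces, a residual arrangement disjoint from $P$, and a recursive genus zero condition on the complement of that arrangement. Question (3) has a positive answer for polytopes \cite{KR20,BW25} and for rational polypols in the plane \cite{KPR25}.

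We solve all three problems. Our first theorem says that the existence of the canonical form is never an obstacle.

\begin{thm}\label{thm:criterion}
The pair $(X,P)$ is a positive geometry if and only if
\begin{enumerate}
\item no face of positive dimension carries a non-zero holomorphic top form,
\item every face of positive dimension has a facet, and
\item every face of dimension zero has multiplicity $\pm1$.
\end{enumerate}
In this case $\Omega(P)$ has at most simple poles on every birational model of $X$.
\end{thm}

Condition (1) holds, for instance, if the normalized faces are unirational with rational singularities. Nothing is required of the residual arrangement.

\begin{thm}\label{thm:push}
Every morphism of positive geometries satisfies $\Phi_*\Omega(P)=\Omega(P')$. More generally, let $(X_i,P_i)$ and $(X',P')$ be positive geometries of the same dimension, let $\Phi_i\colon X_i\dashrightarrow X'$ be dominant rational maps defined over $\R$, and let $m_i\in\Z$. Then
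\[
\sum_i m_i\,\Phi_{i*}P_i=P'\quad\text{implies}\quad \sum_i m_i\,\Phi_{i*}\Omega(P_i)=\Omega(P').
\]
\end{thm}

Both theorems follow from the construction of a form $\varpi(P)$ for \emph{every} $P$. We follow Brown and Dupont in viewing $P$ as a homology class. In positive genus their method yields a coset of forms, and they discuss preferred representatives in special cases such as curves. The additional idea here is that Deligne's splitting of a mixed Hodge structure \cite{Del71} always selects a representative, and does so functorially. Having no condition on the genus, we may delete arbitrary subvarieties, such as singular loci and branch loci. This is what makes the proofs short.

Now let $X=\pp^n$, and let $p$ be the reduced equation of the union of the facets, of degree $d$. Write $\omega_{\pp^n}$ for the standard homogeneous volume form. We define the \emph{adjoint} of $P$, of degree $d-n-1$, by
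\[
\varpi(P)=\frac{\adj_P}{p}\,\omega_{\pp^n}.
\]
Let $E$ be a prime divisor on a blow-up of $\pp^n$. We write $\mu_E(f)$ for the order of vanishing of $f$ along $E$, and $a(E)$ for one plus the order of the Jacobian of the blow-up. After resolving singularities, the \emph{vertices} of a set are the normal crossing points at which its iterated boundary is non-zero. We call $E$ \emph{residual} if $\partial_EP$ has no vertex, and we set
\[
\ord_P(E):=\begin{cases}\mu_E(p)-a(E)+1&\text{if $E$ is residual,}\\ \mu_E(p)-a(E)&\text{otherwise.}\end{cases}
\]
A weight function on the vertices is \emph{balanced} if its signed sum along every curve of the normal crossing stratification is zero (Section~\ref{sec:interp}).

\begin{thm}\label{thm:adjoint}
Let $P\subseteq\pp^n(\R)$ be an oriented semialgebraic set of dimension $n$.
\begin{enumerate}
\item We have $\mu_E(\adj_P)\geq\ord_P(E)$ for all $E$, with equality if $E$ is not residual.
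\item Let $P$ be a positive geometry. The space of homogeneous polynomials $f$ of degree $d-n-1$ with $\mu_E(f)\geq\ord_P(E)$ for all $E$ is cut out by finitely many of these conditions. It is isomorphic to the space of balanced weights on the vertices of $P$, on any normal crossing model.
\end{enumerate}
In particular, in (2) the conditions determine $\adj_P$ up to scaling if no curve of the stratification contains more than two vertices and these curves connect all the vertices.
\end{thm}

For convex polytopes this gives \cite[Theorem 1.4]{BW25}, see Example~\ref{ex:polytope}. The following special case of (1) predicts singularities of the adjoint hypersurface. Here $\mu_L$ denotes the multiplicity at a general point of $L$.

\begin{cor}\label{cor:mult}
For every irreducible subvariety $L\subsetneq\pp^n$ we have $\mu_L(\adj_P)\geq\mu_L(p)-\codim L$. The inequality is strict if $L\cap\overline P$ is not Zariski dense in $L$.
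\end{cor}

Section~\ref{sec:prelim} fixes notation and states the results from Hodge theory that we use. In Section~\ref{sec:criterion} we construct $\varpi(P)$ and prove Theorem~\ref{thm:criterion}. Sections~\ref{sec:push} and~\ref{sec:interp} contain the proofs of Theorems~\ref{thm:push} and~\ref{thm:adjoint}. Section~\ref{sec:examples} gives applications and shows that the hypotheses of Theorem~\ref{thm:adjoint} are needed.

\section{Preliminaries and Notation}\label{sec:prelim}

We identify varieties with their complex points. A \emph{prime divisor over $X$} is a prime divisor on a normal projective variety birational to $X$. Two of them are identified if they define the same valuation.

\subsection{Chains}
It is convenient to allow integer multiplicities, as in the weighted positive geometries of \cite{DHS23}.

\begin{defin}
A \emph{chain} on $X$ is an element of $\varinjlim_U H_n^{\BM}(U(\R),\Z)$. Here $H^{\BM}$ is Borel--Moore homology, and $U$ runs over the smooth dense Zariski open subsets of $X$ defined over $\R$. A chain coming from $U$ is \emph{defined on $U$}.
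\end{defin}

Thus a chain is an integer combination of oriented connected components of some $U(\R)$, and sets of smaller dimension are ignored. An oriented semialgebraic set gives a chain once we remove the singular locus of $X$ and the Zariski closure of its boundary. The group of chains depends only on the function field of $X$. For $n=0$ a chain is an integer.

\emph{Boundary.} Let $E$ be a prime divisor over $X$. If $E$ differs from its complex conjugate $\bar E$, we put $\partial_EP=0$. Otherwise we choose a smooth real open subset $Y^\circ$ of a model such that $E^\circ=E\cap Y^\circ$ is smooth and non-empty, and such that $P$ is defined on $Y^\circ\setminus E^\circ$. Then $\partial_EP$ is the image of $P$ under the boundary map
\[
H_n^{\BM}\big((Y^\circ\setminus E^\circ)(\R),\Z\big)\longrightarrow H_{n-1}^{\BM}\big(E^\circ(\R),\Z\big).
\]
For a semialgebraic set with oriented interior, this is the part of its boundary on $E$ with the induced orientation. So our facets are the boundary components of \cite{ABL17,Lam24}. Those papers also ask that every face be an oriented semialgebraic set again. This only restricts the input and plays no role below. From now on $P$ denotes an arbitrary chain.

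\emph{Pushforward.} Let $\Phi\colon X\dashrightarrow X'$ be dominant and defined over $\R$, with $\dim X'=n$. Choose smooth real open sets such that $\Phi\colon U\to U'$ is finite \'etale and $P$ is defined on $U$. The proper map $U(\R)\to U'(\R)$ then defines $\Phi_*P$.

\emph{Homology class.} Put $H(U):=H_n^{\BM}(U,\C)$. Since $U(\R)$ is closed in $U$, a chain defined on $U$ has a class $\cl(P)\in H(U)$. By naturality of Borel--Moore homology, $\cl$ commutes with restriction to open subsets, with boundaries and with pushforwards.

\subsection{Logarithmic forms}
A rational $n$-form is \emph{logarithmic} if it has at most a simple pole along every prime divisor over $X$. We write $\Omega_{\log}(U)$ for the logarithmic forms that are regular on $U$.

Let $Y$ be smooth and projective, and let $D\subset Y$ be a simple normal crossing divisor with ordered components. The \emph{strata} are the irreducible components of intersections of components of $D$. A form $\omega\in H^0(Y,K_Y+D)$ has an iterated residue $\Res_S\omega$ along each stratum $S$, which depends on the ordering only through a sign. Let $E_S$ be the exceptional divisor of the blow-up of $S$, with $E_S=S$ if $S$ is a divisor.

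\begin{lem}\label{lem:local}
We have $\Omega_{\log}(Y\setminus D)=H^0(Y,K_Y+D)$. Moreover, every prime divisor $E$ over $Y$ is of one of two types.
\begin{enumerate}
\item No form in $H^0(Y,K_Y+D)$ has a pole along $E$.
\item The center of $E$ is a stratum $S$, and $\omega\in H^0(Y,K_Y+D)$ has a pole along $E$ exactly when $\Res_S\omega\neq0$.
\end{enumerate}
The divisor $E_S$ satisfies (2).
\end{lem}
\begin{proof}
Take coordinates at a general point of the center of $E$ such that $D=\{z_1\cdots z_c=0\}$. Then $\omega=h\theta$ with $h$ regular and
\[
\theta=\dlog z_1\wedge\dots\wedge\dlog z_c\wedge dz_{c+1}\wedge\dots\wedge dz_n .
\]
Write each $z_i$ as a unit times a power of a local equation of $E$. This shows that $\bigwedge_{i=1}^n\dlog z_i$, and hence $\theta$, has at most a simple pole along $E$. The first claim follows.

If the center is smaller than $\{z_1=\dots=z_c=0\}$, we may assume that $z_{c+1}$ vanishes on it. Then $\theta$ has no pole along $E$. Whenever $\theta$ has no pole, we are in case (1). If it has one, the center is therefore a stratum $S$, and $\omega$ has a pole exactly when $h|_S\neq0$. This is (2). In a chart of the blow-up of $S$, the form $\theta$ has a pole along $E_S$.
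\end{proof}

\subsection{Mixed Hodge theory}
We use four standard facts, due to Deligne \cite{Del71,Del74}. For (H1) see also \cite[Lemma-Definition 3.4]{PS08}. The others are reviewed in \cite{BD25} in terms of $H(U)=H_n(Y,D;\C)$, where $U=Y\setminus D$ is smooth of dimension $n$.

\begin{enumerate}
\item[(H1)] Every mixed Hodge structure $H$ decomposes as $H_\C=\bigoplus I^{p,q}$, where
\[
I^{p,q}=F^p\cap W_{p+q}\cap\Big(\overline{F^q}\cap W_{p+q}+\sum_{j\geq2}\overline{F^{q-j+1}}\cap W_{p+q-j}\Big).
\]
We have $W_k=\bigoplus_{p+q\leq k}I^{p,q}$ and $F^r=\bigoplus_{p\geq r}I^{p,q}$. Morphisms of mixed Hodge structures preserve every $I^{p,q}$.

\item[(H2)] The space $H(U)$ carries a mixed Hodge structure whose types $(p,q)$ satisfy $p,q\leq0$. The following maps are morphisms of mixed Hodge structures: restriction to a dense open subset, pushforward along a finite \'etale map, and the boundary $\partial\colon H(U\setminus E)\to H(E)$ for a smooth closed divisor $E\subset U$.

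\item[(H3)] Taking de Rham classes and applying Poincar\'e duality gives an isomorphism
\[
\Omega_{\log}(U)\longrightarrow F^0H(U),\qquad\omega\longmapsto[\omega],
\]
compatible with restriction. Residues of logarithmic forms are logarithmic. We scale the isomorphism by $\pm(2\pi i)^{-n}$, with a sign depending only on $n$, such that $[1]$ is the class of a point for $n=0$ and $\partial[\omega]=[\Res_E\omega]$. Pushforward along a finite \'etale map corresponds to the trace of de Rham classes.

\item[(H4)] The iterated residues at the zero-dimensional strata of $(Y,D)$ induce an isomorphism from $\gr^W_0H(U)$ onto the space of \emph{balanced} functions $z$ on these points. Balanced means that $\sum_{x\in C}\epsilon(C,x)z(x)=0$ for every one-dimensional stratum $C$, where the sign is defined by $\Res_x\Res_C=\epsilon(C,x)\Res_x$.
\end{enumerate}

Other sign conventions for residues change all canonical forms by a sign depending only on $n$. This does not affect our statements.

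\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

We first construct a form that has the right residues on all models at once. The uniqueness axiom then forces it to be the canonical form.

\subsection{Existence}
Let $\pi\colon H(U)\to I^{0,0}$ be the projection given by the decomposition in (H1). It commutes with all the maps in (H2). Its image lies in $F^0H(U)$, so by (H3) the following definition makes sense.

\begin{defin}
Let $P$ be a chain defined on $U$. Then $\varpi(P)\in\Omega_{\log}(U)$ is the unique form with
\[
[\varpi(P)]=\pi(\cl(P)).
\]
\end{defin}

The maps $\cl$, $\pi$ and $[\,\cdot\,]$ commute with restriction. Hence $\varpi(P)$ does not depend on $U$. It is additive in $P$ and depends only on the function field of $X$. For $n=0$ it is the integer $P$. For a genus zero pair we have $F^0H(U)=I^{0,0}$, and $\varpi(P)$ is the form of \cite{BD25}.

\begin{prop}\label{prop:res}
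For every chain $P$ and every prime divisor $E$ over $X$, the form $\varpi(P)$ has at most a simple pole along $E$, and
\[
\Res_E\varpi(P)=\varpi(\partial_EP).
\]
\end{prop}
\begin{proof}
The pole is at most simple because $\varpi(P)$ is logarithmic.

Suppose first that $E\neq\bar E$. Choose a smooth real open subset $Y^\circ$ of a model that meets $E$ and $\bar E$ in disjoint non-empty divisors, with $P$ defined on their complement. These divisors have no real points in $Y^\circ$, so $P$ is defined on all of $Y^\circ$. Then $\varpi(P)$ is regular on $Y^\circ$ and both sides vanish.

If $E=\bar E$, take $Y^\circ$ and $E^\circ$ as in the definition of $\partial_EP$. In $H(E^\circ)$ we obtain
\[
[\Res_E\varpi(P)]=\partial\,\pi\cl(P)=\pi\,\partial\cl(P)=\pi\cl(\partial_EP)=[\varpi(\partial_EP)].
\]
Both forms lie in $\Omega_{\log}(E^\circ)$, so they are equal by (H3).
\end{proof}

\subsection{Uniqueness}

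\begin{prop}\label{prop:agree}
If $(X,P)$ is a positive geometry, then it satisfies conditions (1)--(3) of Theorem~\ref{thm:criterion}, and $\Omega(P)=\varpi(P)$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being the definition. Let $n>0$. By induction the claim holds for all facets.

If $\eta\neq0$ were a holomorphic top form on $X$, then all non-zero forms $\Omega(P)+t\eta$ would satisfy the axioms. This contradicts uniqueness, so (1) holds for $X$. Since $\Omega(P)\neq0$, it must then have a pole. So $P$ has a facet, which is (2).

By Proposition~\ref{prop:res}, on the normalization of $X$ the form $\varpi(P)$ has at most simple poles, and only along facets. Its residue along a facet $F$ is $\varpi(\partial_FP)=\Omega(\partial_FP)$. Hence $\Omega(P)-\varpi(P)$ is holomorphic, and therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Necessity and the last statement follow from Proposition~\ref{prop:agree}. For sufficiency we use induction on $n$, starting from (3).

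The conditions pass to facets. So every facet $F$ is a positive geometry, with canonical form $\varpi(\partial_FP)\neq0$. By Proposition~\ref{prop:res}, the form $\varpi(P)$ has exactly the poles and residues required in Definition~\ref{def:pg}. It is non-zero by (2). Any other such form differs from it by a holomorphic form, which vanishes by (1).
\end{proof}

\begin{remark}
Proposition~\ref{prop:res} holds on every model. The argument is therefore unchanged if faces and poles of a singular variety are taken on a resolution instead of the normalization, or if one only admits logarithmic forms. If zero forms and arbitrary multiplicities are allowed, as in \cite{DHS23}, the same proof shows that condition (1) alone is necessary and sufficient.
\end{remark}

\section{Proof of Theorem \ref{thm:push}}\label{sec:push}

We prove the corresponding statement for all chains.

\begin{prop}\label{prop:push}
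Let $\Phi\colon X\dashrightarrow X'$ be a dominant rational map defined over $\R$ between varieties of dimension $n$. For every chain $P$ on $X$ we have
\[
\Phi_*\varpi(P)=\varpi(\Phi_*P).
\]
\end{prop}
\begin{proof}
Choose $\Phi\colon U\to U'$ finite \'etale with $P$ defined on $U$, and put $\omega=\varpi(P)$. The form $\Phi_*\omega$ is regular on $U'$. We first check that it is logarithmic.

Write $U'=Y'\setminus D'$ as in Lemma~\ref{lem:local}, and let $Y$ be the normalization of $Y'$ in the function field of $X$. Over a general point of a component $\{z_1=0\}$ of $D'$, the map $Y\to Y'$ is analytically a disjoint union of maps
\[
(w,z_2,\dots,z_n)\longmapsto(w^e,z_2,\dots,z_n).
\]
On such a piece $\omega=h\,\dlog w\wedge dz_2\wedge\dots\wedge dz_n$ with $h$ holomorphic, because $\omega$ is logarithmic. Its pushforward is
\[
\frac1e\Big(\sum_{w^e=z_1}h\Big)\dlog z_1\wedge dz_2\wedge\dots\wedge dz_n .
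\]
The sum is single-valued and bounded, hence holomorphic. So $\Phi_*\omega$ has at most simple poles along $D'$, and $\Phi_*\omega\in\Omega_{\log}(U')$ by Lemma~\ref{lem:local}.

By (H2) and (H3) we now have
\[
[\Phi_*\omega]=\Phi_*\pi\cl(P)=\pi\,\Phi_*\cl(P)=\pi\cl(\Phi_*P)=[\varpi(\Phi_*P)].
\]
Logarithmic forms with the same class are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:push}]
Propositions~\ref{prop:agree} and~\ref{prop:push} and additivity give
\[
\sum_im_i\Phi_{i*}\Omega(P_i)=\varpi\Big(\sum_im_i\Phi_{i*}P_i\Big)=\varpi(P')=\Omega(P').
\]

Now let $\Phi$ be a morphism. Then $X$ and $X'$ have the same dimension, and the interiors of $P$ and $P'$ are Zariski dense. So $\Phi$ is dominant. It agrees with its complex conjugate on the interior of $P$, so it is defined over $\R$. A general real point of $X'$ has exactly one preimage in $P$ if it lies in $P'$, and none otherwise. Since orientations are preserved, $\Phi_*P=P'$.
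\end{proof}

The proof shows more. Even if $\Phi_*P$ is not a positive geometry, the form $\Phi_*\Omega(P)$ has at most simple poles, and only along the boundary of $\Phi_*P$. In particular, spurious poles cancel in every subdivision.

\section{Proof of Theorem \ref{thm:adjoint}}\label{sec:interp}

We work on an arbitrary variety $X$ and specialize to $\pp^n$ at the end. A \emph{normal crossing model} of $(X,P)$ consists of a birational morphism $Y\to X$ and a simple normal crossing divisor $D\subset Y$, both defined over $\R$. We require that $Y$ is smooth and projective and that $P$ is defined on $Y\setminus D$. Such models exist by resolution of singularities.

At a zero-dimensional stratum $x$, the $n$-fold iterated boundary of $P$ is an integer $c_x(P)$. It is zero unless $x$ and all components of $D$ through $x$ are real. In that case it is the signed sum of the multiplicities of $P$ on the $2^n$ orthants at $x$.

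\begin{defin}
The \emph{vertices} of $P$ on $Y$ are the points $x$ with $c_x(P)\neq0$. A stratum is \emph{residual} if it contains no vertex. We write $Z(P,Y)$ for the space of balanced functions that vanish outside the vertices.
\end{defin}

Call $\omega\in\Omega_{\log}(U)$ \emph{pure} if $[\omega]\in I^{0,0}$. The form $\varpi(P)$ is pure by construction. By (H1)--(H3), iterated residues of pure forms are pure.

\begin{lem}\label{lem:pure}
Every balanced function is the collection of residues of a unique pure form on $Y\setminus D$. For $x\mapsto c_x(P)$ this form is $\varpi(P)$. A stratum $S$ is residual if and only if $\Res_S\varpi(P)=0$.
\end{lem}
\begin{proof}
By (H1) and (H2), the map $I^{0,0}\to\gr_0^WH(Y\setminus D)$ is an isomorphism. So the first claim is (H4). The second follows by applying Proposition~\ref{prop:res} $n$ times. Finally, $\Res_S\varpi(P)$ is a pure form on $S$ with residues $\pm c_x(P)$ at the points $x\in S$. By the first claim, applied to $S$, it vanishes exactly when these numbers do.
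\end{proof}

In particular, a chain has a vertex if and only if its form is non-zero, so this property does not depend on the model. By Proposition~\ref{prop:res}, we get for every prime divisor $E$ over $X$:
\begin{equation}\label{eq:residual}
E\text{ is residual}\iff\varpi(P)\text{ has no pole along }E.
\end{equation}
Let $V(P)$ be the space of logarithmic $n$-forms that have no pole along any residual prime divisor over $X$. We first reduce its definition to finitely many conditions.

\begin{lem}\label{lem:finite}
On every normal crossing model,
\[
V(P)=\{\omega\in H^0(Y,K_Y+D)\mid \Res_S\omega=0\text{ for all residual strata }S\neq Y\}.
\]
\end{lem}
\begin{proof}
Let $\omega\in V(P)$. Prime divisors of $Y$ not contained in $D$ are residual, so $\omega\in H^0(Y,K_Y+D)$. Let $S\neq Y$ be a residual stratum. By Lemmas~\ref{lem:local} and~\ref{lem:pure} and by \eqref{eq:residual}, the divisor $E_S$ is residual. So $\omega$ has no pole along $E_S$, and $\Res_S\omega=0$ by Lemma~\ref{lem:local}.

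Conversely, let $\omega$ lie in the right hand side and have a pole along $E$. Then $E$ is of type (2) in Lemma~\ref{lem:local}, and its center $S$ satisfies $\Res_S\omega\neq0$. So $S$ is not residual, and $\Res_S\varpi(P)\neq0$. Hence $\varpi(P)$ has a pole along $E$, and $E$ is not residual.
\end{proof}

\begin{prop}\label{prop:interp}
Suppose that no face of $P$ of positive dimension carries a non-zero holomorphic top form, and let $n>0$. Then taking residues at the vertices is an isomorphism $V(P)\to Z(P,Y)$.
\end{prop}
\begin{proof}
The map is well defined by Lemma~\ref{lem:finite} and the residue theorem on the one-dimensional strata.

For surjectivity, let $z\in Z(P,Y)$ and let $\omega$ be the pure form with residues $z$. If $S$ is residual, then $\Res_S\omega$ is pure and all its residues at points vanish. So it is zero by Lemma~\ref{lem:pure}, and $\omega\in V(P)$.

For injectivity we use induction on $n$. Let $\omega\in V(P)$ have residue zero at all vertices. Let $F$ be a prime divisor on the normalization of $X$, and let $F'\subset Y$ be its strict transform. We claim that $\omega$ has no pole along $F$. This is clear if $F$ is residual. Otherwise $F$ is a facet and $F'$ is a component of $D$.

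If $n=1$, then $F'$ is a vertex and the claim holds by assumption. If $n>1$, then $F'$ with the divisor cut out by the other components of $D$ is a normal crossing model of $(F,\partial_FP)$. Its strata and vertices are those of $Y$ that lie in $F'$. By Lemma~\ref{lem:finite}, the form $\Res_{F'}\omega$ lies in $V(\partial_FP)$, and its residues at all vertices vanish. It is zero by induction, which proves the claim.

Thus $\omega$ is holomorphic on $X$, and so $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
For $f$ homogeneous of degree $d-n-1$, the form $\omega_f=(f/p)\,\omega_{\pp^n}$ has order
\[
\mu_E(f)-\mu_E(p)+a(E)-1
\]
along $E$. For $f=\adj_P$ this order is at least $-1$. By \eqref{eq:residual} it equals $-1$ exactly when $E$ is not residual. This proves (1).

The same formula shows that $f$ satisfies all the inequalities if and only if $\omega_f\in V(P)$. Every element of $V(P)$ is of the form $\omega_f$, because prime divisors of $\pp^n$ other than the facets are residual. The isomorphism in (2) now follows from Theorem~\ref{thm:criterion} and Proposition~\ref{prop:interp}. Choose a model on which $D$ contains the exceptional locus and the preimage of $\{p=0\}$. By Lemmas~\ref{lem:local} and~\ref{lem:finite}, the inequalities for the finitely many divisors $E_S$ then suffice.

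Under the hypothesis of the last statement, the value of a balanced weight at one vertex determines its values at the adjacent vertices, and hence everywhere. So $\dim Z(P,Y)\leq1$. Since $\adj_P\neq0$, equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Let $E$ be the divisor obtained by blowing up the generic point of $L$. Then $\mu_E=\mu_L$ and $a(E)=\codim L$, so the inequality follows from Theorem~\ref{thm:adjoint}(1). The support of $\partial_EP$ maps into $L\cap\overline P$. If this set is not Zariski dense in $L$, then $\partial_EP=0$ and $E$ is residual.
\end{proof}

\section{Examples and Counterexamples}\label{sec:examples}

We begin with the case in which our construction is classical.

\begin{ex}
Let $X$ be a smooth curve of any genus and let $P$ be a union of arcs. Here $W_{-2}=0$, so $I^{0,0}=F^0\cap\overline{F^0}$. Thus $\varpi(P)$ is the unique differential with simple poles and residues $\pm1$ at the endpoints whose periods are all purely imaginary.
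\end{ex}

\begin{ex}\label{ex:polytope}
Let $P$ be a convex polytope. Its faces are projective spaces, so it is a positive geometry, and $\adj_P$ is Warren's adjoint up to scaling by \cite{Gae25}. Blow up all flats of the facet arrangement in order of increasing dimension \cite{DP95}. The components of $D$ correspond to flats, and the strata correspond to chains of flats.

Taking boundaries from the largest flat down shows that the vertices are the complete flags of faces of $P$. Hence a stratum is residual exactly when its chain contains a flat not spanned by a face. So the conditions along the components of $D$ suffice. For a flat $L$ lying on $r$ facet hyperplanes, the condition is
\[
\mu_L(f)\geq\begin{cases}r-\codim L&\text{if $L$ is spanned by a face,}\\ r-\codim L+1&\text{otherwise.}\end{cases}
\]
A flag of faces with one member omitted has exactly two completions, and the flag graph of a polytope is connected. So these conditions determine $\adj_P$ up to scaling. This is \cite[Theorem 1.4]{BW25}.
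\end{ex}

The next example classifies the positive geometries cut out by transversal hypersurfaces.

\begin{ex}
Let $n\geq2$ and let $P=\{g_1\geq0,\dots,g_r\geq0\}\subset\R^n$ be compact with non-empty interior. Suppose that the projective hypersurfaces $\{g_i=0\}$ are facets, are smooth of degrees $d_i$, and cross normally. A face of positive dimension is a smooth complete intersection, indexed by a set $I$. By adjunction it has no holomorphic top form exactly when $\sum_{i\in I}d_i\leq n$. For an edge this says that it lies on a line or a conic. The inequality for an edge implies it for all faces containing that edge.

By Theorem~\ref{thm:criterion}, the set $P$ is therefore a positive geometry if and only if every face has a vertex and all edges lie on lines or conics. The remaining strata may have any genus.

Suppose in addition that each of these lines and conics carries a single arc of $P$, and that the graph of $P$ is connected. By Theorem~\ref{thm:adjoint}, the adjoint then defines the unique hypersurface of degree $d-n-1$ through the strata that are not faces. This extends \cite[Theorem 1]{KR20} to curved polytopes.
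\end{ex}

We close with three examples on the limits of Theorem~\ref{thm:adjoint}. The first shows that, unlike for polytopes, multiplicities along subvarieties are not enough.

\begin{ex}
Let $P=\{1\leq x\leq2,\ 0\leq y\leq x^2\}$. Here $d=5$ and
\[
\Omega(P)=\pm\frac{x^2\,dx\wedge dy}{(x-1)(2-x)\,y\,(x^2-y)}.
\]
Corollary~\ref{cor:mult} asks for a conic that passes through the origin and is singular where the two vertical lines meet at infinity. This leaves the pencil $x(\alpha x+\beta)$. Let $E$ be the exceptional divisor of the blow-up of the origin with weights $\mu_E(x)=1$ and $\mu_E(y)=2$. It is residual, with $\mu_E(p)=4$ and $a(E)=3$. So $\ord_P(E)=2$, which forces $\beta=0$.
\end{ex}

\begin{ex}
The set $P=\{x^2+y^2\leq1,\ |y|\leq\frac12\}$ is a positive geometry with $d=4$. Its only residual stratum is the point at infinity of the two lines, so all polynomials $\alpha+\beta y$ satisfy the vanishing conditions. Accordingly, the circle contains four vertices and the balanced weights form a space of dimension two. Thus the answer to Problem~\ref{prob}(3) can be negative even for a convex set.
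\end{ex}

\begin{ex}
Let $P$ be bounded by one arc of a smooth cubic and one segment of a transversal line. This is not a positive geometry, but it has an adjoint, namely a line through the third intersection point of the two curves. All lines through this point satisfy the vanishing conditions, although the balanced weights form a space of dimension one. So the hypothesis in Theorem~\ref{thm:adjoint}(2) cannot be dropped. Within this pencil, $\adj_P$ is singled out by the condition that the residue on the cubic has purely imaginary periods.
\end{ex}

\end{document}
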